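\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\dem}{\noindent{\bf Proof:} }

\begin{document}

\title{$J$-courbes r\'eelles arbitrairement loin des courbes alg\'ebriques\\
Real $J$-curves arbitrarily far from algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: real algebraic curve, real pseudoholomorphic curve, ruled surface, nest.}
\footnotetext{AMS classification: 14P25, 32Q65, 14J27.}}

\noindent{\bf R\'esum\'e :}
Sur une surface r\'egl\'ee de base elliptique et de forme d'intersection impaire, la profondeur
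des nids d'une courbe alg\'ebrique r\'eelle connexe de carr\'e positif est major\'ee par son
degr\'e anticanonique. Nous y construisons des $J$-courbes r\'eelles de degr\'e anticanonique $1$
contenant n'importe quelle configuration d'ovales. L'\'ecart entre les versions alg\'ebrique et
pseudo-holomorphe du seizi\`eme probl\`eme de Hilbert n'est donc pas born\'e.

\medskip
\noindent{\bf Abstract:}
On a ruled surface with elliptic base and odd intersection form, the depth of a nest of a
connected real algebraic curve of positive square is at most its anticanonical degree. On such a
surface we construct real $J$-curves of anticanonical degree $1$ which contain any prescribed
arrangement of ovals. Hence, for every $N$, there is a real $J$-curve $A$ whose isotopy type is
not algebraic in any of the classes $[A],2[A],\dots,N[A]$, for any complex structure. The same
conclusion holds on Enriques surfaces and on properly elliptic surfaces which carry a real
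elliptic fibration with variable modulus and have real points.

\section*{Introduction}

Let $X$ be a nonsingular complex projective surface, $c$ an antiholomorphic involution of $X$
with fixed set $X_\R$, and $\omega$ a symplectic form which tames the complex structure and
satisfies $c^*\omega=-\omega$, for instance a real K\"ahler form. By a {\it real $J$-curve} we
mean a closed embedded surface $A\subset X$, invariant under $c$, which is holomorphic for some
$\omega$-compatible almost complex structure $J$ anticommuting with $dc$. Its real part is
$A_\R=A\cap X_\R$. An {\it algebraic structure} on $(X,c)$ is any projective complex structure on
the oriented manifold $X$ for which $c$ is antiholomorphic.

A {\it nest of depth $h$} of $A$ is a sequence of closed discs $D_1\supset\dots\supset D_h$ in
$X_\R$ bounded by distinct components of $A_\R$. Two nests are {\it disjoint} if their largest
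discs are. A {\it plane model of degree $d$} is a compact set $C=\{p=0\}\subset\R^2$, where $p$ is
a real polynomial of degree at most $d$ and $dp\neq0$ on $C$. We say that $A$ {\it contains} $C$
if $(D,A_\R\cap D)$ is diffeomorphic to $(\R^2,C)$ for some open disc $D\subset X_\R$. Products of
equations of circles show that every arrangement of ovals in a disc has a plane model.

In \cite{W1}, Welschinger asks which isotopy classes of curves of $X_\R$ are realized by real
$J$-curves of a given homology class. This is the pseudoholomorphic form of Hilbert's sixteenth
problem, and he obtains restrictions which apply in particular to ruled surfaces with base of
arbitrary genus. Most known restrictions on real algebraic curves hold for $J$-curves as well.
One would like to know how much of the algebraic problem is lost in this way.

Several examples show that something is lost. There are non-algebraic arrangements of a sextic
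and a line (Fiedler-Le Touz\'e, Orevkov and Shustin \cite{FOS}), non-algebraic symmetric curves
(Brugall\'e \cite{Br}), non-algebraic positions with respect to a ruling (see \cite{BB}), and
non-algebraic complex orientations of plane curves (Orevkov \cite{Or}). Closest to the present
work are the curves of \cite{W2} on Hirzebruch surfaces, which violate B\'ezout's theorem with the
negative section. In these examples the obstruction uses some data besides the isotopy class and
the homology class: an auxiliary curve, a symmetry, an orientation or a special complex
structure. See \cite[\S2]{Or} for a survey.

We show here that the loss is unbounded, with no such data. Let $X$ be the symmetric square of a
real elliptic curve. This is a ruled surface of the kind considered in \cite{W1}. For every
algebraic structure, a nest of a connected real algebraic curve of positive square has depth
$$h\le A\circ A+\chi(A)$$
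(Theorem \ref{alg}). On the other hand, for all $n,k\ge1$, every plane model of degree $4nk-2$ is
contained in a connected real $J$-curve with
$$A\circ A+\chi(A)=n,\qquad A\circ A=n^2(16k^2+1)$$
(Theorem \ref{ruled}). For $n=1$, algebraic curves have no nested ovals at all, while $J$-curves
contain every arrangement. It follows that multiplying the homology class by a fixed factor does
not suffice to make all $J$-curves algebraic (Corollary \ref{gap}). For fixed $k\ge2$ the
discrepancy persists in all multiples of one ample class, which is the regime of the real
symplectic hypersurfaces of \cite{Ga}. For fixed $n$ the construction wastes asymptotically no
genus, so the examples can be taken asymptotically maximal. Theorem \ref{others} gives an
unbounded gap in Kodaira dimensions $0$ and $1$, including on simply connected surfaces. The
method gives no non-algebraic curve in $\C P^2$, and we do not claim that our curves are dividing
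or exactly maximal.

The obstruction comes from an elliptic pencil which exists for every algebraic structure. Such
pencils were used by Cascini and Panov \cite{CP} and by Ning \cite{Ni} to distinguish K\"ahler
classes from symplectic ones. Our curves are perturbations of a multiple elliptic curve which
disobey Abel's theorem, as are the triple cubics of \cite{Or}. The multiplicity here is large, and
we control the perturbation by degenerating theta series to monomials. This degeneration is the
one used in the proof of Nagata's conjecture \cite{OAI}, \cite{Te}.

In \S1 we construct a model curve in a flat line bundle over an elliptic curve. In \S2 it is
grafted onto a fibre of an arbitrary real elliptic fibration. The comparison with algebraic curves
is made in \S3, and \S4 contains examples.

\medskip
\noindent{\bf Notation:}

$x\circ y$: intersection number. $[A]$: homology class of $A$.

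$\chi$: Euler characteristic. $K$: canonical class. $G_x$: partial derivative $\partial G/\partial x$.

A function is {\it real} if it commutes with complex conjugation.

{\bf The real algebraic curves whose ovals we study are nonsingular, with connected complex locus.}

\section{Jets of theta series}

Fix integers $\delta\ge2$ and $k\ge1$, and put
$$M=2\delta k^2,\qquad d=2\delta k-2,\qquad \alpha=\frac{2k-1}{2k^2},$$
$$T=\{(i,j)\in\Z^2\ :\ 0\le j<M,\ \ \alpha j-\delta\le i<\alpha j\}.$$

\subsection{Monomials}

The next proof is the classical interpolation along parallel lines; compare \cite{Du}.

\begin{lemme}\label{mono}
The $d$-jets at $(1,1)$ of the monomials $x^iy^j$, $(i,j)\in T$, span the space of all $d$-jets.
\end{lemme}

\dem In the coordinates $\log x$, $\log y$, a linear form on $d$-jets is given by a differential
operator of order at most $d$. Its value on $x^iy^j$ is $R(i,j)$, where $R$ is the corresponding
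polynomial of degree at most $d$. We must show that $R=0$ if $R$ vanishes on $T$.

The points of $T$ on the line $j-ki=b$ correspond to the integers $j\equiv b\pmod k$ such that
$$\max(0,2kb-M)\le j<\min(M,2kb).$$
For $1\le b\le2\delta k-1=d+1$ there are $2\min(b,2\delta k-b)$ of them. Order these $d+1$
parallel lines by decreasing number of points. The $l$-th line then carries
$2\delta k-2\lfloor l/2\rfloor\ge d+2-l$ points. Suppose $R$ is divisible by the equations of the
first $l-1$ lines. The quotient has degree at most $d+1-l$ and vanishes at the points of $T$ on the
$l$-th line, so it vanishes on that line. Thus $R$ is divisible by $d+1$ distinct linear factors,
and $R=0$. $\square$

\subsection{Theta series}

For $0<|q|<1$, $\gamma\neq0$ and $i\in\Z$, the series
$$\vartheta_i(x;q,\gamma)=\sum_{m\in\Z}q^{\,im+\delta m(m-1)/2}\,\gamma^{-m}\,x^{i+m\delta}$$
is holomorphic in $x\in\C^*$, $q$ and $\gamma$, and satisfies
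\begin{equation}\label{theta}
\vartheta(qx)=\gamma x^{-\delta}\vartheta(x).
\end{equation}
The holomorphic solutions of (\ref{theta}) are the sections of a line bundle of degree $\delta$ on
$\C^*/q^\Z$. Any $\delta$ consecutive values of $i$ give a basis of them.

Now let $q$ be real, and fix a sign $\pm$. For $0\le j\le M$ and for $(i,j)\in T$ respectively, put
\begin{equation}\label{gamma}
\beta_j=\alpha j-\delta-\frac1{4k^2},\qquad\gamma_j=\pm|q|^{\beta_j},\qquad
\vartheta_{ij}(x)=\vartheta_i(x;q,\gamma_j).
\end{equation}

\begin{lemme}\label{jets}
For all $q\in(-1,0)\cup(0,1)$ outside a countable set, the $d$-jets at $(1,1)$ of the real
functions $y^j\vartheta_{ij}(x)$, $(i,j)\in T$, span the space of all $d$-jets.
\end{lemme}

\dem Since $\alpha j\in\frac1{2k^2}\Z$, we have $0<i-\beta_j<\delta$ for $(i,j)\in T$. The
coefficient of $x^{i+m\delta}$ in $\vartheta_{ij}$ has modulus
$|q|^{m(i-\beta_j)+\delta m(m-1)/2}$. The exponent is positive for $m\neq0$ and grows
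quadratically. Hence $\vartheta_{ij}(x)\to x^i$ as $q\to0$, uniformly on compact subsets of
$\C^*$. By Lemma \ref{mono}, some maximal minor of the matrix of jets has a nonzero limit as
$q\to0$. This minor is real analytic on each of the two intervals, so its zeros are isolated.
$\square$

\medskip
Let ${\cal E}\subset\R$ be the set of modular invariants of the curves $\C^*/q^\Z$, where $q$ is
excluded in Lemma \ref{jets} for some $\delta$, $k$ and sign. This set is countable.

\subsection{The model curve}

Let $S_0$ be a real holomorphic function on $\C^*$ with simple zeros, such that
$S_0(qx)=\gamma_Mx^{-\delta}S_0(x)$. To a vector $a=(a_{ij})\in\C^T$ we associate
$$P(x,w,t)=w^MS_0(x)+\sum_{(i,j)\in T}a_{ij}\,t^{M-j}w^j\,\vartheta_{ij}(x),$$
which is homogeneous of degree $M$ in $(w,t)$. We call $a$ {\it regular} if $P$, $P_x$ and $P_w$
have no common zero in $\C^*\times(\C^2\setminus\{0\})$.

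\begin{prop}\label{model}
\begin{enumerate}
\item The regular vectors contain a nonempty Zariski open subset of $\C^T$.
\item Suppose that the modular invariant of $\C^*/q^\Z$ is not in ${\cal E}$, and let $C$ be a
plane model of degree $d$. There are a real regular vector $a$ and an arbitrarily small open disc
$D\subset\R^2$ centred at $(1,1)$ such that the curve $\{P(x,y,1)=0\}$ misses $\partial D$ and
forms with $D$ a pair diffeomorphic to $(\R^2,C)$.
\end{enumerate}
\end{prop}

\dem 1. There is no common zero with $t=0$, since the zeros of $S_0$ are simple. By homogeneity
it remains to consider $t=1$. The map $(x,y)\mapsto(qx,|q|^{-\alpha}y)$ multiplies each term of
$P(x,y,1)$ by $\gamma_0x^{-\delta}$. The quotient of $\C^*\times\C$ by this map is the total space
of a line bundle over $\C^*/q^\Z$, and these terms span an algebraic linear system on it. The terms
with $j=0$ have no common zero, because a complete linear system of degree $\delta\ge2$ on an
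elliptic curve has no base point. Bertini's theorem gives the result.

2. Write $C=\{p=0\}$. By Lemma \ref{jets}, for $0<\lambda<1$ there is a real vector $a$ for which
the $d$-jet of $P(x,y,1)$ at $(1,1)$ is
$$\lambda^d\,p\big((x-1)/\lambda,(y-1)/\lambda\big).$$
These jets are bounded independently of $\lambda$, so the vectors $a$ can be chosen bounded too.
By Taylor's formula, $\lambda^{-d}P(1+\lambda\xi,1+\lambda\eta,1)$ tends to $p(\xi,\eta)$ as
$\lambda\to0$, in the $C^1$ topology on a closed disc whose interior contains $C$. Fix a small
$\lambda$. The required condition then holds, and it is stable under small changes of $a$. By the
first part, regular vectors are dense in $\R^T$. $\square$

\section{Real $J$-curves near an elliptic fibre}

\subsection{Main result: a construction}

Let $(X,c,\omega)$ be as in the introduction. A fibration $\pi:X\to B$ onto a curve, with
connected fibres, is {\it real} if $c$ permutes its fibres.

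\begin{theo}\label{main}
Let $\pi:X\to B$ be a real elliptic fibration and $F$ a smooth real fibre which has real points
and whose modular invariant is not in ${\cal E}$. Let $A_0$ be a real algebraic curve transverse to
$F$, with $\delta=A_0\circ F\ge2$. For every $k\ge1$, every plane model of degree $2\delta k-2$ is
contained in a connected real $J$-curve $A$ of class
$$[A]=[A_0]+2\delta k^2[F].$$
\end{theo}

The proof occupies \S2.2 and \S2.3. We keep the notation of \S1.

\subsection{Coordinates near the fibre}

Let $w$ be a real local coordinate of $B$ centred at $\pi(F)$. Let $\Delta$ be a small disc
$\{|w|<r_0\}$ and $U=\pi^{-1}(\Delta)$.

\begin{lemme}\label{coord}
For $r_0$ small, there is a real holomorphic function $q(w)$ with $0<|q(w)|<1$ such that $U$ is the
quotient of $\C^*\times\Delta$ by $(x,w)\mapsto(q(w)x,w)$, and $c(x,w)=(\bar x,\bar w)$. These
coordinates can be chosen so that $A_0\cap U$ has a real holomorphic equation $S(x,w)=0$, with
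simple zeros in $x$, which satisfies
\begin{equation}\label{mult}
S(q(w)x,w)=\gamma_Mx^{-\delta}S(x,w).
\end{equation}
Here $\gamma_M$ is given by (\ref{gamma}) for $q=q(0)$ and a suitable sign.
\end{lemme}

\dem Choose a real section of $\pi$ over $\Delta$. The real elliptic curve $F$ is isomorphic over
$\R$ to $\C^*/q^\Z$ for some real $q$ \cite[V.2]{Si}. The class of the unit circle is reversed by
$c$. On each nearby fibre take the holomorphic $1$-form with period $2\pi\sqrt{-1}$ on this class,
and let $x$ be the exponential of its integral from the section. This gives the first assertion.

The curve $A_0\cap U$ is a union of $\delta$ disjoint graphs $x=x_l(w)$. We may choose the
functions $x_l$ so that conjugation permutes them, because $\bar x\in q^\Z x$ implies $\bar x=x$.
The function
$$\Theta(x;q)=\prod_{m\ge0}(1-q^mx)\prod_{m\ge1}(1-q^m/x)$$
has simple zeros at $q^\Z$ and satisfies $\Theta(qx;q)=-x^{-1}\Theta(x;q)$. Thus
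$S=\prod_l\Theta(x/x_l(w);q(w))$ is a real equation of $A_0\cap U$. It satisfies (\ref{mult}) with
$\gamma(w)=\prod_l(-x_l(w))$ in place of $\gamma_M$. Give $\gamma_M$ the sign of $\gamma(0)$, and
let $\mu(w)$ be the $\delta$-th root of $\gamma(w)/\gamma_M$ with $\mu(0)>0$. Substituting
$\mu(w)x$ for $x$ gives (\ref{mult}). $\square$

\subsection{Perturbation of the multiple fibre}

Put $q=q(0)$ and $S_0=S(\cdot,0)$, and let $a$ be a regular vector. Define
\begin{equation}\label{G}
c_j(x,w)=\sum_{i:(i,j)\in T}a_{ij}\,\vartheta_i(x;q(w),\gamma_j),\qquad
G(x,w,t)=w^MS(x,w)+\sum_{j=0}^{M-1}t^{M-j}w^jc_j(x,w).
\end{equation}
The $c_j$ are sections of different line bundles. We compensate for this with the positive
function
$$u(x,w)=\exp\Big(\alpha\log|q|\,\frac{\log|x|}{\log|q(w)|}\Big),$$
which is not holomorphic and satisfies $u(q(w)x,w)=|q|^\alpha u(x,w)$. Let $0<r<r_0/2$. Choose a
smooth function $\psi(w)\in[0,1]$ depending only on $|w|$, equal to $1$ near $\{|w|\le r/2\}$ and
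supported in $\{|w|<r\}$. For $\varepsilon>0$ put
\begin{equation}\label{s}
s(x,w)=w^MS(x,w)+\psi(w)\sum_{j=0}^{M-1}(\varepsilon u)^{M-j}w^jc_j(x,w).
\end{equation}
Since $|q|^{\alpha(M-j)}\gamma_j=\gamma_M$, the function $s$ satisfies (\ref{mult}). It is
therefore a smooth section of ${\cal O}(A_0+MF)$ over $U$. It agrees with $w^MS$ outside a compact
set, so it extends to $X$ by the holomorphic section with divisor $A_0+MF$. Let $A$ be its zero set.

\begin{lemme}\label{sympl}
If $r$ is small enough, and then $\varepsilon$ is small enough, $A$ is a smooth connected
symplectic surface of class $[A_0]+M[F]$.
\end{lemme}

\dem It suffices to let $x$ vary in a fixed compact annulus which contains a fundamental domain
for all $|w|\le r_0/2$. There $u$, $1/u$ and $d\log u$ are bounded. The constants below are
independent of $r$ and $\varepsilon$.

Put $\rho=\max(|w|,|t|)$. By regularity, homogeneity and compactness, there is $\kappa>0$ with
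$$|P|+|P_x|+\rho|P_w|\ge2\kappa\rho^M.$$
The function $P$ is obtained from $G$ by setting $w=0$ in $S$ and in the $c_j$. Hence
$$G-P=O(\rho^{M+1}),\qquad G_x-P_x=O(\rho^{M+1}),\qquad G_w-P_w=O(\rho^M).$$
So at a zero of $G$ with $\rho>0$ small,
\begin{equation}\label{low}
|G_x|+|G_w|\ge\kappa\rho^M.
\end{equation}
Differentiating (\ref{G}) term by term gives $tG_t+wG_w=MG+O(|w|\rho^M)$. Together with
(\ref{low}), this shows that at such a zero
\begin{equation}\label{euler}
|tG_t|=O(|w|)\,\big(|G_x|+|G_w|\big).
\end{equation}

On $\{|w|\le r/2\}$ we have $s=G(x,w,t)$ with $t=\varepsilon u$, and therefore
$$ds=G_x\,dx+G_w\,dw+tG_t\,d\log u.$$
Assume $\varepsilon u\le r$, so that $0<\rho\le r$. By (\ref{low}) and (\ref{euler}), along this
part of $A$ the form $ds$ differs from a nonzero complex linear form by a relative error $O(r)$.
For $r$ small, $s$ thus vanishes transversally there, and the oriented kernel of $ds$ is so close
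to a complex line that $\omega$ is positive on it.

Fix such an $r$. On $\{r/2\le|w|\le r\}$ the section $s$ tends to $w^MS$ in the $C^1$ topology as
$\varepsilon\to0$, and the same conclusion holds. Elsewhere $A$ coincides with $A_0$. So $A$ is a
symplectic surface, and its class is that of the divisor $A_0+MF$.

The part of $A$ outside $\pi^{-1}\{|w|<r\}$ is $A_0$ minus $\delta$ disjoint discs, which is
connected. A component $A'$ of $A$ not containing this part would lie in $U$. Its class would be
$l[F]$, with $l>0$ since its area is positive. Then $A'\circ A=A'\circ A'=0$, whereas
$l[F]\circ[A]=l\delta>0$. Hence $A$ is connected. $\square$

\medskip
\noindent{\bf Proof of Theorem \ref{main}:} Take the real vector $a$ and the disc $D$ given by
Proposition \ref{model}. Then $s$ is real, so $A$ is invariant under $c$. Embed $\overline D$ in
$X_\R$ by $(x,y)\mapsto(x,w)=(x,\varepsilon u(x,0)y)$. As $\varepsilon\to0$,
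$$\big(\varepsilon u(x,0)\big)^{-M}\,s\big(x,\varepsilon u(x,0)y\big)\longrightarrow P(x,y,1)$$
in the $C^1$ topology on $\overline D$. The limit vanishes transversally and does not vanish on
$\partial D$. So $A$ contains the given plane model when $\varepsilon$ is small.

It remains to find $J$, which is standard. Choose a Riemannian metric $g$ for which $TA$ is
perpendicular to its $\omega$-orthogonal along $A$. Averaging under $c$ preserves this property,
so we may take $g$ invariant. The endomorphism $L$ defined by $\omega(\cdot,\cdot)=g(L\cdot,\cdot)$
preserves $TA$ and anticommutes with $dc$. So does the $\omega$-compatible almost complex structure
$J=L(-L^2)^{-1/2}$. $\square$

\subsection{Complement: forgetting the real structure}

The next statement is not needed for the non-algebraicity results. It shows that on the ruled
surface of \S3 the phenomenon is a purely real one.

\begin{prop}\label{isot}
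Suppose in Theorem \ref{main} that $B=\C P^1$ and $H^1(X,{\cal O}(A_0))=0$. Then the class $[A]$
contains real algebraic curves. Moreover $A$ can be chosen isotopic to an algebraic curve through
symplectic surfaces, which are not required to be invariant under $c$.
\end{prop}

\dem Take for $w$ a real affine coordinate, and let $F_\infty$ be the fibre at infinity. For
$\tau\in[0,\alpha]$, replace $\gamma_j$ by $\gamma_M|q|^{-\tau(M-j)}$, and $\alpha$ by $\tau$ in
the definition of $u$. The first part of Proposition \ref{model} and Lemma \ref{sympl} remain
valid, with the same proofs. The pairs $(\tau,a)$ with $a$ regular form an open subset of
$[0,\alpha]\times\C^T$ whose slices are nonempty and connected. So the vector used for $A$ extends
to a path of regular vectors $a(\tau)$, and we may take $a(0)$ real. By compactness, the same $r$
and $\varepsilon$ work along the whole path. We are reduced to $\tau=0$, where $u=1$ and all the
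$c_j$ are sections of ${\cal O}(A_0)$ over $U$.

As $H^1(X,{\cal O}(A_0+F_\infty-F))=0$, each $c_j(\cdot,0)$ extends to a real section
$\tilde c_j$ of ${\cal O}(A_0+F_\infty)$. Then
$\tilde s=w^MS+\sum_j\varepsilon^{M-j}w^j\tilde c_j$ is a real holomorphic section of
${\cal O}(A_0+MF_\infty)$. On $\{|w|\le r/2\}$, every convex combination of $s$ and $\tilde s$ has
the form $G(x,w,\varepsilon)$, with other holomorphic coefficients $c_j$ but the same $P$. On the
rest of $X$ it tends to $w^MS$ in the $C^1$ topology as $\varepsilon\to0$. The proof of Lemma
\ref{sympl} thus applies to all these combinations at once. $\square$

\section{The case of ruled surfaces and of other elliptic surfaces}

\subsection{Nests of algebraic curves}

\begin{lemme}\label{bezout}
Let $\pi:X\to B$ be a real fibration with general fibre $F$, and $A$ a real algebraic curve. If
$D_1\supset\dots\supset D_h$ is a nest of $A$ with $2h>A\circ F$, then the interior of $D_1$
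contains a singular point of the reduction of a fibre.
\end{lemme}

\dem Suppose not. Near each interior point of $D_1$, the map $\pi$ can be written $\pm v^m$, where
$v$ is a real holomorphic submersion. The level sets of the functions $v$ define a nonsingular
foliation of the interior of $D_1$. A general point of $D_h$ lies on a smooth fibre transverse to
$A$. Let $\Gamma$ be the real circle of this fibre through that point. By the Poincar\'e--Hopf
theorem, a nonsingular foliation of an open disc has no closed leaf. So $\Gamma$ leaves the
interior of $D_1$, and it crosses each of the $h$ ovals at least twice. This gives
$A\circ F\ge2h$, a contradiction. $\square$

\subsection{The symmetric square of an elliptic curve}

Let $E$ be an elliptic curve and $\Sigma=\Sym^2E$. The sum map $\Sigma\to E$ is a ruling; let $f$
be its fibre. The section $\sigma=\{\{0,z\}:z\in E\}$ has square $1$, and it is ample because its
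inverse image in $E\times E$ is. There is a second fibration
$$\pi:\Sigma\to E/\pm1=\C P^1,\qquad\{z,z'\}\mapsto\pm(z-z').$$
Its reduced fibres are the orbits of the translation action of $E$, so they are all smooth. Its
general fibre $F$ is isomorphic to $E$, and $F\circ\sigma=2$, $F\circ f=4$. Adjunction gives
$K\circ\sigma=-1$ and $K\circ f=-2$. Hence $[F]=-2K$.

\begin{theo}\label{alg}
Let $X$ be a real projective surface homeomorphic to $\Sigma$, and $A\subset X$ a real algebraic
curve with $A\circ A>0$. Every nest of $A$ has depth at most
$$-K\circ A=A\circ A+\chi(A).$$
\end{theo}

\dem We use the classification of surfaces \cite{BHPV}. We have $\chi(X)=0$ and $b_1(X)=2$. A
minimal projective surface with $\chi<0$ has $b_1\ge4$, so $X$ is minimal. It is therefore ruled
over a curve of genus $1$, or bielliptic, or properly elliptic with $\chi=0$. In the last two
cases the universal cover is contractible, which is excluded because $\pi_2(\Sigma)\neq0$. So $X$
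is ruled, and its intersection form is odd. By \cite{At} and \cite[V.2]{Ha}, either $X$ is the
symmetric square of an elliptic curve, or it has a section $C_0$ of square $-\nu\le-1$.

In the first case the reduced fibres of $\pi$ are exactly the irreducible curves orthogonal to
$K$, so $\pi$ is real. Lemma \ref{bezout} gives $2h\le A\circ F=-2K\circ A$.

In the second case the ruling is real, since its fibres are the only rational curves. Lemma
\ref{bezout} gives $2h\le A\circ f$. Numerically $-K=2C_0+\nu f$, and $A\neq C_0$. Hence
$A\circ f\le-K\circ A$. $\square$

\medskip
From now on $E$ is real, with a real origin. We give $\Sigma$ the induced real structure $c$ and
any form $\omega$ as in the introduction.

\begin{theo}\label{ruled}
Let $n,k\ge1$. Every plane model of degree $4nk-2$ is contained in a connected real $J$-curve
$A\subset\Sigma$ of class $n([\sigma]+4k^2[F])$. This curve satisfies
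$$A\circ A=n^2(16k^2+1),\qquad A\circ A+\chi(A)=n.$$
\end{theo}

\dem Write $E=\C^*/q^\Z$ with $q$ real. As $q$ varies, the symmetric squares form a real family.
After an equivariant trivialization, they become complex structures on $(\Sigma,c)$, and those
close to the given one are tamed by $\omega$. The statement only involves $(\Sigma,c,\omega)$. We
may therefore assume that the modular invariant of $E$ is not in ${\cal E}$.

If $n=1$, let $A_0=\sigma$. If $n\ge2$, the system $|n\sigma|$ has no base point. Indeed, for each
divisor $z_1+\dots+z_n$ on $E$ with sum $0$, it contains the sum of the sections
$\{\{z_l,z\}:z\in E\}$. Let then $A_0$ be a general real member. It is smooth, and it is connected
because it is ample. In both cases $\delta=A_0\circ F=2n$. For a general real point $z$ of $E$,
the fibre $F$ through $\{0,z\}$ is smooth and transverse to $A_0$. Theorem \ref{main} gives the
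curve $A$. The two formulas follow from $K\circ\sigma=-1$, $K\circ F=0$, $F\circ\sigma=2$ and the
adjunction formula. $\square$

\begin{cor}\label{gap}
Let $n\ge1$ and $k\ge2$. There is a connected real $J$-curve $A\subset\Sigma$ of class
$n([\sigma]+4k^2[F])$ with the following property. For every algebraic structure on $(\Sigma,c)$
and every integer $r$ with $1\le r\le2k-2$, no homeomorphism of $\Sigma_\R$ takes $A_\R$ to the
real part of a real algebraic curve of class $r[A]$.
\end{cor}

\dem Apply Theorem \ref{ruled} to $p=\prod_{l=1}^{2nk-1}(\xi^2+\eta^2-l)$. The curve $A$ has a nest
of depth $2nk-1$.

Any algebraic structure is ruled, as we saw in the proof of Theorem \ref{alg}. Its fibre class
generates the image of $\pi_2(\Sigma)$ in $H_2(\Sigma;\Z)$, so it is $\pm[f]$. Its canonical class
$K'$ has square $0$ and product $\mp2$ with $[f]$. As $H_2(\Sigma;\Z)$ has rank two, $K'=\pm K$. By
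Theorem \ref{alg}, the nests of an algebraic curve of class $r[A]$ have depth at most
$rn\le2nk-2n<2nk-1$. $\square$

\medskip
\noindent{\bf Remark:} The classes of Theorem \ref{ruled} are ample. Since $A_0-K$ is ample too,
Kodaira's vanishing theorem shows that Proposition \ref{isot} applies. So these classes do contain
real algebraic curves. Once $c$ is forgotten, the curves of Corollary \ref{gap} can even be chosen
symplectically isotopic to curves which are algebraic for the complex structure used in the
construction.

\subsection{Enriques surfaces and properly elliptic surfaces}

\begin{theo}\label{others}
Let $(X,c,\omega)$ be as in the introduction, with $X_\R\neq\emptyset$. Assume that $X$ is an
Enriques surface or a minimal surface of Kodaira dimension $1$, and that it has a real elliptic
fibration with nonconstant modular invariant. For every $N\ge1$ there is a connected real $J$-curve
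$A$ with the following property. For every algebraic structure on $(X,c)$ and every integer $r$
with $1\le r\le N$, no homeomorphism of $X_\R$ takes $A_\R$ to the real part of a real algebraic
curve of class $r[A]$.
\end{theo}

\dem Let $A_0$ be a general real hyperplane section and $\delta\ge2$ its degree on the fibres. The
image of $X_\R$ in $B$ contains an interval, on which the modular invariant takes uncountably many
values. So some fibre $F$ satisfies the hypotheses of Theorem \ref{main}. Choose $h$ with
$$2h>N\max(\delta,\ 42\,K\circ A_0).$$
For $k$ large, Theorem \ref{main} gives a curve $A$ with $\chi(X)+1$ pairwise disjoint nests of
depth $h$. It satisfies $A\circ F=\delta$, $K\circ A=K\circ A_0$ and $A\circ A>0$.

Let $X'$ denote $X$ with an algebraic structure, and let $A'\subset X'$ be a real algebraic curve
of class $r[A]$. By \cite{FM}, the Kodaira dimension is a diffeomorphism invariant. When it is
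nonnegative, orientation preserving diffeomorphisms of minimal surfaces also preserve the rational
canonical class up to sign. Since $K'\circ K'=K\circ K=0$, the surface $X'$ is minimal, and
$K'=\pm K$ modulo torsion. We claim that $X'$ has a real elliptic fibration whose fibre $F'$
satisfies $A'\circ F'<2h$.

Suppose the Kodaira dimension is $1$. The elliptic fibration of $X'$ is unique, hence real. By the
canonical bundle formula \cite[V.12]{BHPV}, $K'=\lambda[F']$ modulo torsion, where
$$\lambda=l+\sum_i(1-1/m_i)>0$$
for integers $l\ge-2$ and $m_i\ge2$. As in Hurwitz's theorem, such a number is at least $1/42$.
Thus $A'\circ F'\le42\,r\,K\circ A_0<2h$.

Suppose $X$ is an Enriques surface. Then so is $X'$, and all its classes are algebraic. We work
modulo torsion and refer to \cite[VIII]{BHPV} for the facts used. Write $[F]=2\varphi$, where
$\varphi$ is primitive, isotropic and fixed by $-c_*$. The curve $A'$ is nef and
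$A'\circ\varphi>0$, so $\varphi$ lies in the closed positive cone of $X'$. The orbit of $\varphi$
under the group generated by the reflections in $(-2)$-curves contains a unique nef class
$\varphi'$. It is obtained by subtracting an effective class from $\varphi$, and by uniqueness it
is fixed by $-c_*$. So $2\varphi'$ is the fibre class of a real elliptic fibration, and
$A'\circ2\varphi'\le r\delta<2h$. The claim is proved.

By Kodaira's list, the reduction of a fibre of $X'$ has at most as many singular points as its
Euler characteristic. There are thus at most $\chi(X)$ such points in all. By Lemma \ref{bezout},
$A'$ has at most $\chi(X)$ pairwise disjoint nests of depth $h$. $\square$

\section{Examples}

\subsection{On the ruled surface}

\begin{prop}
A real algebraic curve of $\Sigma$ of genus $g\ge1$ and square $2g-1$ has no nest of depth $2$,
whatever the algebraic structure. Every arrangement of $m$ ovals in a disc is contained in a
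connected real $J$-curve of genus $g=8k^2+1$ and square $2g-1$, as soon as $2k-1\ge m$.
\end{prop}

\dem For these curves $A\circ A+\chi(A)=1$. Apply Theorem \ref{alg}, and apply Theorem
\ref{ruled} with $n=1$ to a product of $m$ equations of circles. $\square$

\medskip
For instance, the class $[\sigma]+16[F]$ contains a real $J$-curve of genus $33$ with a nest of
depth $3$.

\begin{prop}
Fix $n\ge1$. For $k\ge2$, the class $n([\sigma]+4k^2[F])$ contains a connected real $J$-curve of
genus
$$g=8n^2k^2+\tfrac12n(n-1)+1$$
with at least $8n^2k^2-14nk+7$ ovals and a nest of depth $2nk-2$. As $k\to\infty$, these curves
have $g-O(\sqrt g)$ ovals, and none of their isotopy types is algebraic in the same class.
\end{prop}

\dem For even $d\ge6$, Hilbert \cite{Hi} constructs plane curves of degree $d$ with
$\frac12(d-1)(d-2)+1$ ovals and a nest of depth $\frac d2-1$. They are obtained by repeatedly
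adding an ellipse and perturbing, so they miss the line at infinity. Apply Theorem \ref{ruled} with
$d=4nk-2$. The last assertion follows from Theorem \ref{alg}, as in Corollary \ref{gap}, because
$2nk-2>n$. $\square$

\subsection{On a simply connected surface}

Let $X$ be the elliptic surface $y^2=x^3+a(w)x+b(w)$ over $\C P^1$, where $a$ and $b$ are general
real polynomials of degrees $12$ and $18$. It is simply connected, minimal and of Kodaira dimension
$1$, it has real points, and its modular invariant is not constant. Theorem \ref{others} applies
to it. The unbounded gap is therefore not caused by the fundamental group.

\end{document}
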